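\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Counterexample}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title[Minimizers and momenta: a direct proof]{Convergence of minimizers and momenta for functionals depending on vector fields: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Maione, Pinamonti and Serra Cassano on the convergence of minima and minimizers for convex integral functionals depending on Lipschitz vector fields. We also give a direct proof of their theorem on momenta, after making two corrections to its hypotheses which we show to be necessary. Neither proof uses $\Gamma$-compactness, integral representation or the general fundamental estimate.
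\end{abstract}
\maketitle

\section{Introduction}

This note concerns the limit, as $h\to\infty$, of the Dirichlet problems
\begin{equation}\label{minpb}
\min\left\{F_h(u)+G(u):\ u\in\varphi+W^{1,p}_{X,0}(\Om)\right\},
\end{equation}
studied by Maione, Pinamonti and Serra Cassano in \cite{MPSC2}. The set $\Om\subset\R^n$ is open and bounded, $1<p<\infty$, and $X=(X_1,\dots,X_m)$ consists of vector fields $X_j=\sum_i c_{ji}\partial_i$ whose coefficient matrix $C=[c_{ji}]$ is Lipschitz on $\Om$. The datum $\varphi$ belongs to $W^{1,p}_X(\Om)$; the spaces are recalled in section \ref{sec2}. For $u\in L^p(\Om)$ and $A\subset\Om$ open, we put
\[
F_h(u,A):=\begin{cases}\int_A f_h(x,Xu)\,dx&\text{if }u\in W^{1,p}_X(A),\\ \infty&\text{otherwise,}\end{cases}
\qquad G(u):=\int_\Om g(x,u)\,dx,
\]
and $F_h(u):=F_h(u,\Om)$. A further integrand $f$ defines $F(u,A)$ and $F(u)$ in the same way.

The standing assumptions on the integrands are those of \cite{MPSC2}. The functions $f_h,f:\Om\times\R^m\to\R$ are Borel and, for a.e.\ $x$, they are convex in $\eta$ and satisfy
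\begin{equation}\label{growthf}
c_0|\eta|^p-a_0(x)\le f_h(x,\eta),\,f(x,\eta)\le c_1|\eta|^p+a_1(x).
\end{equation}
The function $g:\Om\times\R\to\R$ is Carath\'eodory, with
\begin{gather}
d_0|s|^p-b_0(x)\le g(x,s)\le d_1|s|^p+b_1(x),\label{growthg}\\
d_1>0,\qquad -c_0\,c_{p,\Om}<d_0\le d_1.\label{constg}
\end{gather}
Here $0<c_0\le c_1$, the functions $a_0,a_1,b_0,b_1\in L^1(\Om)$ are nonnegative, and $c_{p,\Om}\ge0$ is the largest constant such that
\begin{equation}\label{poinc}
c_{p,\Om}\|w\|_p^p\le\|Xw\|_p^p\quad\text{for all }w\in W^{1,p}_{X,0}(\Om).
\end{equation}

Two kinds of conditions on $X$ will appear. The \emph{linear independence condition} (LIC) asks that $C(x)$ have rank $m$ outside a relatively closed null subset of $\Om$. The metric conditions ask that $X$ be Lipschitz on an open set $\Om_0\supset\overline\Om$, and that its Carnot--Carath\'eodory distance $d$, with balls $B_d(x,r)$, have the following properties.
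\begin{itemize}
\item[(H1)] On $\Om_0$ the distance $d$ is finite, and continuous for the Euclidean topology.
\item[(H2)] Each compact set $E\subset\Om_0$ admits $r_E,D_E>0$ such that $|B_d(x,2r)|\le D_E|B_d(x,r)|$ whenever $x\in E$ and $r<r_E$.
\item[(H3)] There are $c,c'>0$ such that
\[
\Big|u(x)-\frac1{|B|}\int_Bu\,dy\Big|\le c'\int_{cB}|Xu(y)|\,\frac{d(x,y)}{|B_d(x,d(x,y))|}\,dy
\]
whenever $B=B_d(\bar x,r)$, $cB:=B_d(\bar x,cr)\subset\Om_0$, $x\in\overline B$ and $u$ is Lipschitz on $\overline{cB}$.
\end{itemize}

Our main purpose is to prove the following result, which is \cite[Theorem 1.2]{MPSC2}. (We follow the arXiv version of \cite{MPSC2} throughout.) There it is also assumed that $\Om$ is connected and that (LIC) holds; we need neither. Let $\Xi_h^\varphi$ and $\Xi^\varphi$ be equal to $F_h+G$ and $F+G$ on $\varphi+W^{1,p}_{X,0}(\Om)$, and to $\infty$ elsewhere in $L^p(\Om)$.

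\begin{teo}\label{thmin}
Let $X$ satisfy {\rm(H1)--(H3)}, and suppose that $(F_h)_h$ $\Gamma$-converges to $F$ in the strong topology of $L^p(\Om)$. Then:
\begin{itemize}
\item[(i)] all the functionals $\Xi_h^\varphi$ and $\Xi^\varphi$ have minimizers, and
\[
\lim_{h\to\infty}\,\min_{L^p(\Om)}\Xi_h^\varphi=\min_{L^p(\Om)}\Xi^\varphi;
\]
\item[(ii)] if $u_h$ minimizes $\Xi^\varphi_h$ for each $h$, a subsequence of $(u_h)_h$ converges, weakly in $W^{1,p}_X(\Om)$ and strongly in $L^p(\Om)$, to a minimizer of $\Xi^\varphi$.
\end{itemize}
\end{teo}

The second result concerns the momenta.

\begin{teo}\label{thmom}
Let $X$ satisfy {\rm(LIC)}, and suppose that
\begin{equation}\label{local}
F(\cdot,A)=\Gamma(L^p(\Om))\text{-}\lim_{h\to\infty}F_h(\cdot,A)\quad\text{for every open }A\subset\Om.
\end{equation}
Let $f_h(x,\cdot)$ and $f(x,\cdot)$ be of class $C^1$ for a.e.\ $x$. Suppose that there are $0<\alpha\le\min\{1,p-1\}$, $\bar c>0$ and a nonnegative $b\in L^p(\Om)$ with
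\begin{equation}\label{holder}
|\nabla_\eta f_h(x,\eta_1)-\nabla_\eta f_h(x,\eta_2)|\le\bar c\,|\eta_1-\eta_2|^\alpha\big(|\eta_1|+|\eta_2|+b(x)\big)^{p-1-\alpha}
\end{equation}
for a.e.\ $x$ and all $h,\eta_1,\eta_2$. If $u_h,u\in W^{1,p}_X(\Om)$, $u_h\to u$ in $L^p(\Om)$ and $F_h(u_h)\to F(u)$, then
\begin{equation}\label{mom}
\nabla_\eta f_h(\cdot,Xu_h)\rightharpoonup\nabla_\eta f(\cdot,Xu)\quad\text{weakly in }L^{p'}(\Om)^m.
\end{equation}
\end{teo}

\begin{cor}\label{cor}
If $X$, $f_h$ and $f$ satisfy the hypotheses of both theorems, then \eqref{mom} holds for the subsequence of minimizers in Theorem \ref{thmin}\,{\rm(ii)} and its limit $u$.
\end{cor}

These are \cite[Theorem 1.3 and Corollary 1.4]{MPSC2} with two corrections. First, the statements there mention \eqref{local} only for $A=\Om$, although their proofs use it for all $A$, through \cite[Theorem 3.7]{MPSC2}. Second, they allow $\alpha=0$. We show in section \ref{sec5} that both statements are false if either correction is omitted. Theorem \ref{thmin} needs no correction.

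Let us compare our arguments with the earlier ones. In \cite{MPSC2}, Theorem \ref{thmin} is derived from a $\Gamma$-convergence theorem with boundary data. That theorem is obtained along the lines of \cite[Theorem 21.1]{DM}, and so rests on the fundamental estimate and on the compactness theory for localized functionals of \cite{MPSC1}. For the momenta, the $\Gamma$-compactness and integral representation theorem is applied to the integrands $f_h(x,\eta+\Phi(x))$, and the limit is identified by successive approximations of $\Phi\in L^p(\Om)^m$. Later, Verzellesi \cite{V} removed (LIC) from the compactness theory. Maione, Paronetto and Verzellesi \cite{MPV} treated vector fields that vary with $h$, again reaching the minimizers through $\Gamma$-compactness with Dirichlet data.

Here the boundary datum is handled by one pointwise convexity inequality, with a single cut-off function that stays strictly below $1$. The momenta are identified by adding a linear function to $u_h$ on a ball. Apart from the definition of $\Gamma$-convergence, the proofs of the two theorems use only textbook real and functional analysis.

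The individual devices have precedents. Absorbing the gradient of a cut-off by means of a factor $t<1$ is a familiar step in homogenization with convex growth (see, for instance, \cite{Mu,AM,DG}); we merge that factor with the cut-off. Difference quotients of the energies are used to identify momenta in \cite[Lemma 4.11]{DMFT}, \cite[Theorem 4.5]{ADMZ} and \cite{MPSC2}. Linear perturbations on a ball serve to prove differentiability of limit integrands in \cite[Proposition 3.5]{GP} and \cite[Proposition 5.4]{MPSC2}. Our contribution is to show that these devices suffice, without the theory described above.

The note is arranged as follows. Section \ref{sec2} proves two known facts on Sobolev spaces, and section \ref{sec3} contains the convexity inequality. The results stated above are proved in section \ref{sec4}, and the counterexamples are in section \ref{sec5}.

\section{Functional setting}\label{sec2}

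We write $\|\cdot\|_p$ for the $L^p$ norm on $\Om$, $\chi_A$ for the characteristic function of $A$, and $c_j$ for the $j$-th row of $C$. The letter $K$ denotes constants independent of $h$, which may change from line to line.

For $u\in L^p(\Om)$, the distribution $X_ju$ is $\psi\mapsto-\int_\Om u\operatorname{div}(\psi c_j)\,dx$. We set
\[
W=W^{1,p}_X(\Om):=\{u\in L^p(\Om):\ Xu\in L^p(\Om)^m\},
\]
with $\|u\|_W^p:=\|u\|_p^p+\|Xu\|_p^p$, and we denote by $W_0=W^{1,p}_{X,0}(\Om)$ the closure of $C^1_c(\Om)$ in $W$. The map $u\mapsto(u,Xu)$ identifies both spaces with closed subspaces of $L^p(\Om)^{1+m}$. Hence they are reflexive, and $W_0$ is weakly closed in $W$.

The two lemmas below are known, and we include their proofs for completeness. The first goes back to Friedrichs \cite{Fr} (see also \cite{FSSC1,GN}).

\begin{lem}\label{cutoff}
If $w\in W$ and $\theta\in C_c^\infty(\Om)$, then $X(\theta w)=\theta Xw+wX\theta$ and $\theta w\in W_0$.
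\end{lem}

\begin{proof}
The product rule is immediate from the definition of $X$. Extend $u:=\theta w$ by zero and $C$ to a Lipschitz map on $\R^n$, and let $\rho_\eps$ be standard mollifiers. For small $\eps$ we have $u_\eps:=\rho_\eps*u\in C_c^\infty(\Om)$, and $(X_ju_\eps-\rho_\eps*X_ju)(x)$ equals
\[
\int u(y)\Big[\langle c_j(x)-c_j(y),D\rho_\eps(x-y)\rangle+\operatorname{div}c_j(y)\,\rho_\eps(x-y)\Big]dy.
\]
The bracket is bounded in modulus by $K(\eps|D\rho_\eps|+\rho_\eps)(x-y)$, a kernel whose $L^1$ norm does not depend on $\eps$. So $(u_\eps)_\eps$ is bounded in the reflexive space $W_0$. Since $u_\eps\to u$ in $L^p(\Om)$, it follows that $u\in W_0$.
\end{proof}

The second is \cite[Theorem 3.4]{FSSC2}. It is the only place where (H1)--(H3) are used.

\begin{lem}\label{rellich}
Under {\rm(H1)--(H3)}, the inclusion $W_0\subset L^p(\Om)$ is compact.
\end{lem}

\begin{proof}
Since $X$ is bounded near $\overline\Om$, all balls of small radius centered in $\Om$ lie in a fixed compact subset of $\Om_0$. For small $r>0$ and $x\in\Om$, let $M_ru(x)$ be the mean over $B_d(x,r)$ of $u\in L^p(\Om)$, extended by zero. By (H1) and uniform continuity, $B_d(x,r)$ contains a Euclidean ball of radius independent of $x\in\Om$. So $M_r$ is an integral operator with bounded kernel on $\Om\times\Om$, and it is therefore compact on $L^p(\Om)$. As norm limits of compact operators are compact, it suffices to prove that
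\begin{equation}\label{approx}
\|u-M_ru\|_p\le Kr\|Xu\|_p\quad\text{for }u\in C^1_c(\Om),
\end{equation}
with $K$ independent of $u$ and $r$.

By (H3), $|u(x)-M_ru(x)|\le c'\int_\Om k(x,y)|Xu(y)|\,dy$, where
\[
k(x,y):=\frac{d(x,y)}{|B_d(x,d(x,y))|}\,\chi_{\{0<d(x,y)<cr\}}.
\]
Let $D$ be the constant in (H2) for $E=\overline\Om$. For $s\le cr$, the integral of $k(x,\cdot)$ over $\{s/2\le d(x,\cdot)<s\}$ is at most $Ds$. Summing over $s=2^{-j}cr$, $j\geq 0$, gives $\int_\Om k(x,y)\,dy\le2Dcr$. Moreover $k(x,y)\le Dk(y,x)$ for $x,y\in\Om$, because $B_d(y,s)\subset B_d(x,2s)$ when $s=d(x,y)$. Hence $\int_\Om k(x,y)\,dx\le2D^2cr$. These two bounds give \eqref{approx}, by H\"older's inequality and Fubini's theorem.
\end{proof}

\section{Recovery sequences and boundary data}\label{sec3}

Recall that $\Gamma$-convergence of $(F_h)_h$ to $F$ in $L^p(\Om)$ means two things. First, $F(v)\le\liminf_hF_h(v_h)$ whenever $v_h\to v$ in $L^p(\Om)$ (the \emph{liminf inequality}). Second, each $v$ has a \emph{recovery sequence} $v_h\to v$ with $F_h(v_h)\to F(v)$. Both properties pass to subsequences.

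Adding $a_0(x)$ to $f_h$ and $f$ shifts $F_h(\cdot,A)$ and $F(\cdot,A)$ by the same constant and does not change the momenta. In this section and the next we may therefore assume that
\begin{equation}\label{norm}
c_0|\eta|^p\le f_h(x,\eta),\,f(x,\eta)\le c_1|\eta|^p+a(x),\qquad a:=a_0+a_1.
\end{equation}

\begin{lem}\label{key}
Let $v_h,v\in W$ with $v_h\to v$ in $L^p(\Om)$, and let $\theta\in C_c^\infty(\Om)$ with $0\le\theta<1$. Then $w_h:=v+\theta(v_h-v)$ belongs to $v+W_0$, converges to $v$ in $L^p(\Om)$, and satisfies
\[
\limsup_{h\to\infty}F_h(w_h)\le\limsup_{h\to\infty}F_h(v_h)+\int_\Om(1-\theta)\big(c_1|Xv|^p+a\big)\,dx.
\]
\end{lem}

\begin{proof}
Clearly $w_h\to v$. By Lemma \ref{cutoff}, $w_h-v\in W_0$ and
\[
Xw_h=\theta\,Xv_h+(1-\theta)(Xv+R_h),\qquad R_h:=\frac{(v_h-v)X\theta}{1-\theta}.
\]
Since $\max\theta<1$, we have $R_h\to0$ in $L^p(\Om)^m$. Convexity and \eqref{norm} give
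\[
f_h(x,Xw_h)\le f_h(x,Xv_h)+(1-\theta)\big(c_1|Xv+R_h|^p+a\big).
\]
Integrate over $\Om$ and let $h\to\infty$.
\end{proof}

\section{Convergence of minima, minimizers and momenta}\label{sec4}

\subsection{Minima and minimizers}

By the growth conditions and dominated convergence, $G$ is continuous on $L^p(\Om)$ and each $F_h$ is continuous on $W$. Being convex, $F_h$ is also weakly lower semicontinuous on $W$.

\begin{proof}[Proof of Theorem \ref{thmin}]
{\bf 1st step: compactness.} Let
\[
Q(u):=c_0\|Xu\|_p^p+d_0\|u\|_p^p.
\]
By \eqref{constg} there is $\kappa\in(0,c_0)$ with $(c_0-\kappa)c_{p,\Om}+d_0\ge\kappa$. Then \eqref{poinc} gives $Q(w)\ge\kappa\|w\|_W^p$ for $w\in W_0$. By the triangle inequality and the mean value theorem for $s\mapsto s^p$, we also have $|Q(\varphi+w)-Q(w)|\le K(1+\|w\|_W)^{p-1}$. Therefore, by \eqref{growthg} and \eqref{norm},
\[
\Xi_h^\varphi(\varphi+w)\ge\kappa\|w\|_W^p-K(1+\|w\|_W)^{p-1}-\|b_0\|_1\quad\text{for all }w\in W_0.
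\]
Since $\sup_h\Xi_h^\varphi(\varphi)<\infty$, the set
\[
S:=\bigcup_h\big\{u:\ \Xi_h^\varphi(u)\le\Xi_h^\varphi(\varphi)\big\}\subset\varphi+W_0
\]
is bounded in $W$. By reflexivity and Lemma \ref{rellich}, each sequence in $S$ has a subsequence converging, weakly in $W$ and strongly in $L^p(\Om)$, to a point of $\varphi+W_0$. For fixed $h$, the functional $F_h+G$ is lower semicontinuous under this convergence. So $\Xi_h^\varphi$ attains its minimum, which we call $\mu_h$.

\medskip
\noindent{\bf 2nd step: upper bound.} Let $v\in\varphi+W_0$ and let $(v_h)_h$ be a recovery sequence for $v$. Since $F(v)<\infty$, we have $v_h\in W$ for large $h$. The functions $w_h$ of Lemma \ref{key} are admissible in \eqref{minpb}, and $G(w_h)\to G(v)$. Hence
\[
\limsup_{h\to\infty}\mu_h\le F(v)+G(v)+\int_\Om(1-\theta)\big(c_1|Xv|^p+a\big)\,dx.
\]
Let $\theta$ run through a sequence converging pointwise to $1$ in $\Om$. The integral tends to zero by dominated convergence. As $v$ is arbitrary, $\limsup_h\mu_h\le\inf\Xi^\varphi$.

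\medskip
\noindent{\bf 3rd step: conclusion.} Let $u_h$ be any minimizer of $\Xi_h^\varphi$, so that $u_h\in S$. Choose a subsequence along which $\mu_h$ tends to $\liminf_h\mu_h$ and $u_h$ converges, as in the first step, to some $\bar u\in\varphi+W_0$. The liminf inequality, the continuity of $G$ and the second step yield
\[
\Xi^\varphi(\bar u)\le\liminf_{h\to\infty}\mu_h\le\limsup_{h\to\infty}\mu_h\le\inf\Xi^\varphi\le\Xi^\varphi(\bar u).
\]
Equality holds throughout, which proves (i) and (ii).
\end{proof}

\subsection{Momenta}

For $\Phi\in L^p(\Om)^m$ we write
\[
\cF_h(\Phi):=\int_\Om f_h(x,\Phi)\,dx,\qquad\cF(\Phi):=\int_\Om f(x,\Phi)\,dx.
\]

\begin{proof}[Proof of Theorem \ref{thmom}]
Put $\sigma_h:=\nabla_\eta f_h(\cdot,Xu_h)$ and $\tau:=\nabla_\eta f(\cdot,Xu)$. By \eqref{norm}, $(Xu_h)_h$ is bounded in $L^p(\Om)^m$. Convexity and \eqref{norm} give
\[
|\langle\sigma_h,\Psi\rangle|\le c_1(|Xu_h|+|\Psi|)^p+a\quad\text{a.e., for all }\Psi\in L^p(\Om)^m.
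\]
Integrating with $\|\Psi\|_p\le1$, we see that $(\sigma_h)_h$ is bounded in $L^{p'}(\Om)^m$. Likewise $\tau\in L^{p'}(\Om)^m$. It thus suffices to show that $\sigma=\tau$ whenever a subsequence, not relabeled, satisfies $\sigma_h\rightharpoonup\sigma$.

Fix a Euclidean ball $A\Subset\Om$ and $\xi\in\R^n$. Put $\ell(x):=\langle\xi,x\rangle$ and $\Psi:=\chi_AX\ell=\chi_AC\xi$, and let $0<t\le1$. Since $|\partial A|=0$,
\[
\cF_h(Xu_h+t\Psi)=F_h(u_h+t\ell,A)+F_h(u_h,\Om\setminus\overline A),
\]
and the same identity holds for $\cF$, $F$ and $u$. Convexity of $f$ and the liminf inequalities on $A$ and on $\Om\setminus\overline A$ then give
\begin{equation}\label{lower}
F(u)+t\int_\Om\langle\tau,\Psi\rangle\,dx\le\cF(Xu+t\Psi)\le\liminf_{h\to\infty}\cF_h(Xu_h+t\Psi).
\end{equation}
On the other hand, by the mean value theorem and \eqref{holder},
\begin{equation}\label{upper}
\begin{split}
\cF_h(Xu_h+t\Psi)\le F_h(u_h)&+t\int_\Om\langle\sigma_h,\Psi\rangle\,dx\\
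&+\bar c\,t^{1+\alpha}\int_\Om\big(2|Xu_h|+|\Psi|+b\big)^p\,dx.
\end{split}
\end{equation}
Since $F_h(u_h)\to F(u)$, we obtain $\int_\Om\langle\tau-\sigma,\Psi\rangle\,dx\le Kt^\alpha$, with $K$ independent of $t$. Letting $t\to0$, and then replacing $\xi$ by $-\xi$, we find
\[
\int_A\langle C^T(\tau-\sigma),\xi\rangle\,dx=0.
\]
As $A$ and $\xi$ are arbitrary, $C^T(\tau-\sigma)=0$ a.e.\ in $\Om$. By (LIC), $C(x)^T$ is injective for a.e.\ $x$, and so $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Along the subsequence,
\[
F_h(u_h)=\mu_h-G(u_h)\to\Xi^\varphi(u)-G(u)=F(u),
\]
so Theorem \ref{thmom} applies.
\end{proof}

\begin{oss}
If \eqref{local} is known only for $A=\Om$, then \eqref{lower} and \eqref{upper} remain valid for $\Psi=Xv$ with $v\in W$. One still obtains $\int_\Om\langle\sigma_h-\tau,Xv\rangle\,dx\to0$ for every $v\in W$.
\end{oss}

\section{Two counterexamples on the convergence of momenta}\label{sec5}

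This section only serves to justify the two corrections made in Theorem \ref{thmom} and Corollary \ref{cor}. In both examples $p=2$, $\varphi=0$, and $X$ is the Euclidean gradient, which satisfies (LIC) and (H1)--(H3).

\begin{ex}[$\Gamma$-convergence on $\Om$ alone is not enough]
Let $\Om\subset\R^2$ be a disc and $V:=(-\partial_2\psi,\partial_1\psi)$, where $0\ne\psi\in C_c^\infty(\Om)$. Take
\[
f_h(x,\eta):=|\eta|^2,\qquad f(x,\eta):=|\eta|^2+\langle V(x),\eta\rangle,\qquad g(x,s):=s^2.
\]
Then \eqref{growthf} holds with $c_0=\frac12$, $c_1=\frac32$, $a_0=a_1=\frac12|V|^2$, and \eqref{holder} holds with $\alpha=1$. Since $V$ is divergence free and compactly supported, $F_h=F$ on $L^2(\Om)$. This functional is lower semicontinuous, so $(F_h)_h$ $\Gamma$-converges to $F$. The minimizers are $u_h=u=0$, but $\nabla_\eta f_h(\cdot,0)=0$ and $\nabla_\eta f(\cdot,0)=V\neq0$.
\end{ex}

\begin{ex}[$\alpha=0$ is not allowed]
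Let $\Om=(0,1)$, $\eps_h:=h^{-4}/4$ for $h\ge1$, and
\[
f_h(x,\eta):=\tfrac12\eta^2+\sin^2(hx)\sqrt{(\eta+\eps_h)^2+\eps_h^2},\qquad g(x,s):=|s|^{1/2}.
\]
The $f_h$ are smooth and convex in $\eta$, with $\frac12\eta^2\le f_h\le\eta^2+1$. They satisfy \eqref{holder} with $\alpha=0$, $\bar c=1$ and $b=2$. Since $c_{2,\Om}=\pi^2$, conditions \eqref{growthg} and \eqref{constg} hold with $d_0=b_0=0$ and $d_1=b_1=1$.

Let $q(y,\eta):=\frac12\eta^2+|\eta|\sin^2y$, so that $|f_h(x,\eta)-q(hx,\eta)|\le2\eps_h$. The homogenization theorem for periodic convex integrands of quadratic growth \cite[Chapter 24]{DM} shows that \eqref{local} holds with the even convex integrand
\[
f(\eta):=\inf\Big\{\frac1\pi\int_0^\pi q(y,z(y))\,dy:\ z\in L^2(0,\pi),\ \frac1\pi\int_0^\pi z\,dy=\eta\Big\},
\]
which obeys the same bounds as $f_h$. Maximizing pointwise in $z$, we find its conjugate:
\[
f^*(s)=\frac1{2\pi}\int_0^\pi\big(|s|-\sin^2y\big)_+^2\,dy.
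\]
The derivative of $f^*$ is strictly increasing, because $\{\sin^2y<\delta\}$ has positive measure for every $\delta>0$. So $f^*$ is strictly convex and $f\in C^1(\R)$. As $f$ is even, $f'(0)=0$. Now take $u_h=u=0$. Then $0\le F_h(0)\le2\eps_h\to0=F(0)$, but
\[
\sigma_h(x)=\partial_\eta f_h(x,0)=\frac{\sin^2(hx)}{\sqrt2}\rightharpoonup\frac1{2\sqrt2}\ne f'(0).
\]

The corollary fails as well, because $0$ minimizes $F_h+G$ on $W^{1,2}_0(0,1)$. Indeed, let $v$ belong to this space. If $\|v\|_\infty\le h^{-2}$, then convexity and $|\sigma_h'|\le h$ give
\[
F_h(v)-F_h(0)\ge\int_0^1\sigma_hv'\,dx\ge-h\int_0^1|v|\,dx\ge-G(v).
\]
Otherwise $F_h(v)\ge\frac12\|v\|_\infty^2>2\eps_h\ge F_h(0)$. In both cases $F_h(v)+G(v)\ge F_h(0)+G(0)$.
\end{ex}

\end{document}
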